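\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Lang}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\TB}{\mathrm{TB}}
\newcommand{\UTB}{\mathrm{UTB}}
\newcommand{\USB}{\mathrm{USB}}
\newcommand{\RSAT}{\mathrm{RSAT}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Seq}{\mathrm{Seq}}
\newcommand{\rng}{\mathrm{rng}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\Small}{\mathrm{Small}}
\newcommand{\Real}{\mathrm{Real}}
\newcommand{\Opt}{\mathrm{Opt}}
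\newcommand{\Univ}{\mathrm{Univ}}
\newcommand{\Comp}{\mathrm{Comp}}
\newcommand{\Std}{\mathrm{Std}}
\newcommand{\qcr}[1]{\ulcorner #1\urcorner}

\title{Recursive saturation and the definability of satisfaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A satisfaction predicate turns a recursive type into a single formula, and an overspill argument then realizes the type. This is the usual way to show that all models of a theory have recursively saturated reducts. One may ask whether it is the only way. Say that a theory \emph{imposes $\Lang$-recursive saturation} if the $\Lang$-reduct of each of its models is recursively saturated. Kossak \cite{kossak} extracted a satisfaction predicate from this property for theories with full induction. Łełyk and Wcisło \cite[Section 5]{lw} removed the induction for the new symbols:

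\begin{theorem}[Łełyk--Wcisło]\label{th_lw}
Let $U\supseteq\PA$ be a theory in a countable language which imposes $\Lang_{\PA}$-recursive saturation. Then every model of $U$ has a definable predicate satisfying the uniform Tarski biconditionals $\UTB^-$. It also has one satisfying $\RSAT$, the theory of a predicate which selects realizations of recursive types.
\end{theorem}

The theorem needs $\PA$ and a countable language, and the definition it yields depends on the model. In \cite[Q2, Q7]{lw} it is asked whether the two hypotheses can be dropped, and whether one definition works in all models when $U$ is finite. We answer these questions. Below, $\USB(\Lang)$ is the counterpart of $\UTB^-$ over an arbitrary sequential theory. A theory is \emph{restricted} if its axioms have boundedly many quantifier alternations, as happens when it is finite.

\begin{theorem}\label{th_main}
Let $U$ be an $\Lang$-sequential theory which imposes $\Lang$-recursive saturation.
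\begin{enumerate}
\item If the language of $U$ is countable, then every complete extension of $U$ syntactically defines $\RSAT(\Lang)$ and $\USB(\Lang)$.
\item If the language of $U$ is finite and $U$ is restricted, then $U$ itself syntactically defines $\USB(\Lang)$.
\end{enumerate}
The first statement fails for languages of size $\aleph_1$, even with full induction. In the second, $\USB$ cannot be replaced by $\RSAT$, even if $U$ is finite and proves $\PA$.
\end{theorem}

The second statement comes from a dichotomy which does not mention saturation. A restricted r.e.\ sequential theory in a finite language either syntactically defines $\USB(\Lang)$, or has a nonstandard $\Delta^0_2$ model in which the standard cut is $\Lang$-definable (Theorem \ref{th_dichotomy}). This has three further consequences.
\begin{itemize}
\item Every finite theory which proves $\PA$, in whatever language, syntactically defines $\UTB^-$.
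\item Every finite sequential theory which defines the sentential Tarski biconditionals also defines the uniform ones. This answers a question of Visser \cite{visser}, which motivated the work of Gruza and Łełyk \cite{gl} and was left open there. It also answers the first part of \cite[Q6]{lw}.
\item No consistent finite sequential theory interprets itself together with its sentential Tarski biconditionals. This solves a problem posed by Enayat in 2014 and confirms the conjecture stated in the introduction of \cite{visser}.
\end{itemize}

The paper is organized as follows. Section 2 fixes the coding and recalls the relevant theories. Section 3 deals with countable languages. Like \cite{lw}, which builds on \cite{cf}, we use the Omitting Types Theorem, but a single universal sequence takes the place of the transfinite iteration used there. Section 4 proves the dichotomy and its consequences. Its ancestors are Rabin's theorem \cite{rabin} that no consistent restricted arithmetical theory proves $\PA$, and the definability of the standard cut in existentially closed models of arithmetic \cite{hw}. Section 5 contains the two counterexamples, and Section 6 a summary and two open problems.

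\section{Preliminaries}

\subsection{Coding in sequential theories}\label{sub_coding}

Throughout, $\Lang$ is a recursive language and $U$ is a theory in a language $\Lang'$. Except where we deal with interpretations, $\Lang\subseteq\Lang'$.

\begin{definition}
$U$ is \emph{$\Lang$-sequential} if there is an $\Lang$-formula $x\in y$ for which $U$ proves that an empty set exists and that $x\cup\{y\}$ exists for all $x,y$. Extensionality is not required. \emph{Sequential} means $\Lang'$-sequential.
\end{definition}

Such a theory interprets $S^1_2$ by $\Lang$-formulae, in one dimension and without parameters (see \cite[Section 2]{lw}). We fix such an interpretation, taking the identity when $U\supseteq\PA$ and $\Lang=\Lang_{\PA}$. The elements of its domain are called \emph{numbers}. Equality of numbers is a definable equivalence relation, and we treat numbers up to this relation. We identify $k\in\omega$ with the $k$-th standard number. The standard numbers form an initial segment, and recursive functions and relations are represented correctly on them.

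We write $\langle i,x\rangle\in c$ if some Kuratowski pair of a number equal to $i$ and of $x$ belongs to $c$. We write $c(i)=x$ if $x$ is the only object with $\langle i,x\rangle\in c$. Every object $c$ is thereby read as a partial sequence, with set of values $\rng(c)$. The formula $\Seq(c,e)$ says that $e$ is a number and $c(i)$ is defined only for $i<e$. In every model:
\begin{itemize}
\item[(S1)] every finite set, and every function on a finite set of standard numbers, is coded by an element;
\item[(S2)] if $e$ is standard and $\Seq(c,e)$, then $\rng(c)$ is finite.
\end{itemize}
Here and below ``finite'' is meant externally. By (S1), it suffices to consider types with one parameter.

\subsection{Truth, satisfaction and realizations of types}

The following definitions are taken from \cite{lw}. The theory $\TB(\Lang)$ has the axioms $T(\qcr\phi)\leftrightarrow\phi$ for $\Lang$-sentences $\phi$. The theory $\USB(\Lang)$ has the axioms
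\[\forall x\,\bigl(S(\qcr\phi,x)\leftrightarrow\phi(x)\bigr)\]
for $\Lang$-formulae $\phi(x)$. Over arithmetic it is interdefinable with $\UTB^-$. For each index $p$ of a primitive recursive sequence $\phi^p_0(x,y),\phi^p_1(x,y),\dots$ of $\Lang$-formulae, and each $k$, the theory $\RSAT(\Lang)$ has the axioms
\begin{gather*}
\forall y\,\exists x\,R(p,x,y),\tag{NE}\\
\forall y\,\Bigl(\exists x\bigwedge_{i<k}\phi^p_i(x,y)\rightarrow\forall x\,\bigl(R(p,x,y)\rightarrow\bigwedge_{i<k}\phi^p_i(x,y)\bigr)\Bigr).\tag{OP}
\end{gather*}
None of these theories includes induction for the new predicate.

We say that $U$ \emph{syntactically defines} one of them if $U$ proves its axioms once the new predicate is replaced by a fixed parameter-free $\Lang'$-formula. It \emph{semantically defines} the theory if each model of $U$ has a predicate, definable with parameters, which satisfies the axioms. Clearly $\RSAT(\Lang)$ imposes $\Lang$-recursive saturation, and $\USB(\Lang)$ syntactically defines $\TB(\Lang)$. Moreover, $\RSAT(\Lang)$ syntactically defines $\USB(\Lang)$: apply $R$ to the condition $(\phi(y)\wedge x=1)\vee(\neg\phi(y)\wedge x=0)$.

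\subsection{Model-theoretical tools}

\begin{fact}[Omitting Types, \cite{ck}]\label{f_ott}
Let $T$ be a consistent theory in a countable language. If every model of $T$ realizes a set of formulae $\Phi(y)$, then some formula $\psi(y)$ consistent with $T$ implies, over $T$, every member of $\Phi$. We say that $\psi$ \emph{isolates} $\Phi$.
\end{fact}

Let $\exists_n$ and $\forall_n$ be the usual prenex classes of $\Lang'$-formulae. We write $\M\preceq_n\N$ if $\M$ is a substructure of $\N$ and $\exists_n$ formulae are absolute between them. A theory is \emph{restricted} if it is axiomatized by $\forall_n$ sentences for some $n$. The next fact consists of the elementary chain and Łoś--Tarski theorems \cite{ck}, applied after naming all $\exists_n$ formulae by predicates.

\begin{fact}\label{f_pres}
\begin{enumerate}
\item The union of a $\preceq_n$-chain is a $\preceq_n$-extension of each member. It satisfies every $\forall_{n+2}$ sentence true in all members.
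\item A formula is preserved upwards under $\preceq_n$ between models of a theory $T$ iff it is equivalent over $T$ to an $\exists_{n+1}$ formula.
\end{enumerate}
\end{fact}

Sequential theories in finite languages have partial satisfaction predicates \cite[Section 2]{sivs}. We use them in this form.

\begin{fact}\label{f_univ}
Let $U$ be sequential, $\Lang'$ finite and $m\in\omega$. There is a formula $\Univ(j,s,u)$ such that, in every model of $U$, each binary relation which is $\exists_m$-definable with parameters is defined by $\Univ(\cdot,\cdot,u)$ for some $u$.
\end{fact}

Two more notions come from \cite{lw}. We say that $U$ \emph{imposes $\Lang$-elementary equivalence} if for each $\M\models U$ there is $n$ such that all models of $U$ with the same $\exists_n$ theory as $\M$ have the same $\Lang$-theory. It \emph{uniformly imposes $\Lang$-elementarity} if, for some $n$, every $\preceq_n$-extension between models of $U$ is $\Lang$-elementary. A theory which syntactically defines $\USB(\Lang)$ has both properties. Conversely, an r.e.\ sequential theory in a finite language which has the second property syntactically defines $\USB(\Lang)$ \cite[Section 3]{lw}.

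\section{Recursive saturation in countable languages}

In this section $\Lang'$ is countable and $U$ is $\Lang$-sequential. We prove the first part of Theorem \ref{th_main} in the form of a characterization.

\begin{theorem}\label{th_countable}
The following are equivalent:
\begin{enumerate}
\item $U$ imposes $\Lang$-recursive saturation;
\item every complete consistent extension of $U$ syntactically defines $\RSAT(\Lang)$;
\item $U$ semantically defines $\RSAT(\Lang)$.
\end{enumerate}
\end{theorem}

We first define satisfaction. The idea is to isolate a code for the truth values along one sequence which contains witnesses for all consistent formulae. The isolating formula then has to apply to arbitrarily rich sequences.

\begin{lemma}\label{l_sat}
If a complete consistent $T\supseteq U$ imposes $\Lang$-recursive saturation, then $T$ syntactically defines $\USB(\Lang)$.
\end{lemma}

\begin{proof}
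For an $\Lang$-formula $\phi(x)$ put
\[\Cor_\phi(c,y):=\forall x\in\rng(c)\,\bigl(\langle\qcr\phi,x\rangle\in y\leftrightarrow\phi(x)\bigr).\]

\emph{Step 1: small sequences.} Let $\Lambda(e)$ consist of the formulae $k<e$ for $k\in\omega$ and the formulae
\[\forall c\,\Bigl(\Seq(c,e)\rightarrow\exists y\bigwedge_{\phi\in\Phi}\Cor_\phi(c,y)\Bigr)\]
for finite sets $\Phi$ of $\Lang$-formulae. By (S1) and (S2), each finite part of $\Lambda$ is satisfied by a large standard number. Since $\Lambda$ is a recursive set of $\Lang$-formulae, it is realized in every model of $T$. Let $\lambda(e)$ isolate it. By completeness, $T\vdash\exists e\,\lambda(e)$. Put $\Small(c):=\exists e\,(\lambda(e)\wedge\Seq(c,e))$.

In any model of $T$, every finite set is the range of a small element. If $c$ is small, then by recursive saturation some $y$ satisfies $\Cor_\phi(c,y)$ for all $\phi$.

\emph{Step 2: a universal sequence.} Treat $c$ as a new constant. Let $T^+$ extend $T$ by $\Small(c)$ and by the sentences
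\begin{equation}\label{eq_universal}
\exists x_1,\dots,x_k\in\rng(c)\ \chi(x_1,\dots,x_k),
\end{equation}
for all $\Lang'$-formulae $\chi$ such that $T\vdash\exists\bar x\,\chi(\bar x)$. By Step 1, $T^+$ is consistent and all its models realize $\{\Cor_\phi(c,y):\phi\in\Lang\}$. Let $\psi(c,y)$ isolate this set over $T^+$. We may assume that $\Small(c)$ is a conjunct of $\psi$. We claim that in every $\M\models T$:
\begin{itemize}
\item[(a)] for every finite $F\subseteq M$ there are $c,y$ with $\psi(c,y)$ and $F\subseteq\rng(c)$;
\item[(b)] for every $\phi$ there is a finite $F_\phi\subseteq M$ such that $\psi(c,y)$ and $F_\phi\subseteq\rng(c)$ imply $\Cor_\phi(c,y)$.
\end{itemize}
For (a), let $\chi(x_1,\dots,x_k)$ say that there are no $c',y$ with $\psi(c',y)$ and $x_1,\dots,x_k\in\rng(c')$. If (a) fails for a set of size $k$, then $T\vdash\exists\bar x\,\chi$ by completeness. So \eqref{eq_universal} for this $\chi$ is an axiom of $T^+$. It implies $\neg\exists y\,\psi(c,y)$, contrary to the choice of $\psi$.

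For (b), note that a proof of $\psi(c,y)\rightarrow\Cor_\phi(c,y)$ in $T^+$ uses finitely many sentences \eqref{eq_universal}. Let $F_\phi$ contain witnesses in $\M$ for the corresponding formulae $\chi$.

\emph{Step 3: the definition.} Call $b$ \emph{good} if there is $e$ such that $\Seq(b,e)$ and
\[\forall b'\,\Bigl(\Seq(b',e)\rightarrow\exists c\,\exists y\,\bigl(\psi(c,y)\wedge\rng(b)\cup\rng(b')\subseteq\rng(c)\bigr)\Bigr).\]
By (S2) and (a), every finite set is the range of a good element. Moreover:
\begin{itemize}
\item[(c)] if $b$ is good and $F$ is finite, then there are $c,y$ with $\psi(c,y)$ and $\rng(b)\cup F\subseteq\rng(c)$.
\end{itemize}
Indeed, let $e$ witness that $b$ is good. If $e$ is standard, use (S2) and (a). Otherwise $F=\rng(b')$ for some $b'$ with $\Seq(b',e)$, and the definition of goodness applies.

Let $S(j,a)$ be the formula
\[\exists b\,\Bigl(b\text{ is good}\wedge\forall c\,\forall y\,\bigl(\psi(c,y)\wedge\rng(b)\cup\{a\}\subseteq\rng(c)\rightarrow\langle j,a\rangle\in y\bigr)\Bigr).\]
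If $\phi(a)$ holds, then by (b) any good $b$ with range $F_\phi$ witnesses $S(\qcr\phi,a)$. Conversely, let $b$ witness $S(\qcr\phi,a)$. By (c) there are $c,y$ with $\psi(c,y)$ and $\rng(b)\cup F_\phi\cup\{a\}\subseteq\rng(c)$. Then $\langle\qcr\phi,a\rangle\in y$ and $\Cor_\phi(c,y)$, so $\phi(a)$ holds.
\end{proof}

The passage to $\RSAT$ follows the distinction of cases in \cite[Section 5]{lw}. One more use of omitting types avoids both induction and parameters.

\begin{proof}[Proof of Theorem \ref{th_countable}]
Only $1\Rightarrow2$ needs an argument. Fix a complete consistent $T\supseteq U$. Lemma \ref{l_sat} and pairing give a formula $H(p,i,x,y)$ which, for standard $p$ and $i$, is equivalent in $T$ to $\phi^p_i(x,y)$. Put
\begin{align*}
\Real(p,j,x,y)&:=\forall i<j\ H(p,i,x,y),\\
\Opt(p,e,x,y)&:=\forall j\le e\,\bigl(\exists x'\,\Real(p,j,x',y)\rightarrow\Real(p,j,x,y)\bigr),\\
J(e)&:=e\text{ is a number}\wedge\forall p\,\forall y\,\exists x\,\Opt(p,e,x,y).
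\end{align*}
Every standard $e$ satisfies $J$: take the largest $j\le e$ for which $\Real(p,j,\cdot,y)$ has a solution, and let $x$ be one. Consider the set $\{J(e)\}\cup\{k<e:k\in\omega\}$.

\emph{Case 1: the set is isolated over $T$ by a formula $\mu(e)$.} Put
\[R(p,x,y):=\exists e\,\bigl(\mu(e)\wedge\Opt(p,e,x,y)\bigr).\]
Then (NE) holds because $T\vdash\exists e\,\mu(e)$ and $\mu$ implies $J$. The axioms (OP) hold because $\mu(e)$ implies $k<e$ for each $k$.

\emph{Case 2: the set is not isolated.} By Fact \ref{f_ott} there is $\M\models T$ in which $J$ defines exactly the standard numbers. Put
\[R(p,x,y):=\forall e\,\bigl(J(e)\rightarrow\Opt(p,e,x,y)\bigr).\]
For standard $p$, this says in $\M$ that $x$ satisfies every satisfiable finite initial segment of $(\phi^p_i(\cdot,y))_{i\in\omega}$. So (OP) holds in $\M$. If all these segments are satisfiable, such an $x$ exists by recursive saturation. Otherwise any solution of the longest satisfiable segment will do. Thus (NE) holds in $\M$ as well. Since $T$ is complete, it proves these axioms.
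\end{proof}

\begin{remark}
The coding has to be available in $\Lang$, and not just in $\Lang'$. Let $\Lang$ consist of unary predicates $P_k$. Expand $\mathbb N$ by making $P_k$ full if $k$ codes a true arithmetical sentence, and empty otherwise. The theory of the expansion is sequential and imposes $\Lang$-recursive saturation. But the expansion defines only arithmetical sets, so it does not even define $\TB(\Lang)$.
\end{remark}

\section{Theories of restricted complexity}

For the application to Enayat's problem, we now allow the $\Lang$-structure to be interpreted. In this section $\Lang$ and $\Lang'$ are finite, and $U$ is a restricted sequential $\Lang'$-theory. We fix a one-dimensional parameter-free interpretation $K$ of a sequential $\Lang$-theory in $U$. Each $\M\models U$ thus yields an $\Lang$-structure $\M^K$.

We identify $\Lang$-formulae with their translations, with all variables ranging over the domain of $K$. The coding of Subsection \ref{sub_coding} is carried out in $\M^K$, and the axioms of $\TB(\Lang)$ and $\USB(\Lang)$ refer to $\M^K$. The main case is the one in which $U$ is $\Lang$-sequential and $\M^K$ is the $\Lang$-reduct of $\M$.

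\begin{theorem}\label{th_dichotomy}
Suppose that $U$ does not syntactically define $\USB(\Lang)$. Then $U$ has a model $\N$ such that $\N^K$ contains nonstandard numbers and some parameter-free $\Lang$-formula defines the standard numbers in $\N^K$. If $U$ is r.e., then $\N$ can be chosen with domain $\omega$ and a $\Delta^0_2$ atomic diagram.
\end{theorem}

\subsection{Tame formulae}

Call an $\Lang$-formula \emph{simple} if it is built from unnested atomic formulae by $\neg$, $\wedge$ and $\exists$. Every formula is effectively equivalent to a simple one. Fix $n\geq1$ so large that $U$ is axiomatized by $\forall_{n+2}$ sentences and each of the following is equivalent to an $\exists_n$ formula of $\Lang'$:
\begin{itemize}
\item the domain of $K$ and the unnested atomic $\Lang$-formulae, including equality;
\item the formulae expressing numberhood, zero, successor and order;
\item the formulae ``$c(i)=x$'' and ``$c(i)$ is defined''.
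\end{itemize}

\begin{definition}
An $\Lang$-formula is \emph{tame} in $\M\models U$ if the set it defines and the complement of that set are both $\exists_{n+1}$-definable in $\M$ with parameters.
\end{definition}

The next lemma uses a familiar device: quantify over all candidates of bounded complexity and test them for compositionality. Compare \cite{ep} and \cite[Section 4]{lw}.

\begin{lemma}\label{l_tame}
If all $\Lang$-formulae are tame in all models of $U$, then $U$ syntactically defines $\USB(\Lang)$.
\end{lemma}

\begin{proof}
Take $\Univ$ from Fact \ref{f_univ} for $\exists_{n+1}$ formulae. Call $s$ an assignment for a formula $j$ if $s(i)$ is defined whenever $v_i$ is free in $j$. We assume that subformulae and indices of variables have smaller codes than the formula in which they occur.

Let $\Comp(u,m)$ say that $\Univ(\cdot,\cdot,u)$ obeys Tarski's clause for every simple formula $j\le m$ and every assignment $s$ for $j$. The clause for $j=\exists v_i\,j'$ asks for an assignment $s'$ for $j'$ which agrees with $s$ on the free variables of $j$ and satisfies $\Univ(j',s',u)$. As $\Lang$ is finite, $\Comp$ is a single formula.

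Let $m$ be standard. If $\Comp(u,m)$ holds, then (S1) and an external induction show that $\Univ(\cdot,\cdot,u)$ agrees with satisfaction in $\M^K$ on simple formulae $j\le m$. Such a $u$ exists, since satisfaction for these finitely many formulae is $\Lang$-definable, and hence $\exists_{n+1}$-definable with parameters. So we may put
\[S(j,x):=\exists u\,\exists s\,\bigl(\Comp(u,j^*)\wedge s(0)=x\wedge\Univ(j^*,s,u)\bigr),\]
where $j^*$ is the code of a simple equivalent of $j$, written in the variable $v_0$.
\end{proof}

\subsection{Defining the standard cut}

Assume that $U$ does not syntactically define $\USB(\Lang)$. By Lemma \ref{l_tame}, some $\M\models U$ has a simple formula $\phi(\bar x)$ which is not tame, although all its proper subformulae are. Unnested atomic formulae are tame, and tameness is preserved by Boolean operations. Therefore
\[\phi(\bar x)=\exists y\,\psi(\bar x,y)\]
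for some $\psi$. As $\psi$ is tame, $\phi$ is $\exists_{n+1}$-definable in $\M$, and so $\neg\phi$ is not.

Add constants $\bar p$ for the parameters which witness that the subformulae of $\psi$ are tame. Let $T_0$ consist of:
\begin{enumerate}
\item the axioms of $U$;
\item finitely many sentences, true in $(\M,\bar p)$, which equate each subformula of $\psi$, and its negation, with an $\exists_{n+1}$ formula in the constants $\bar p$;
\item the sentences $\neg\exists\bar z\,\forall\bar x\,\bigl(\neg\phi(\bar x)\leftrightarrow\chi(\bar x,\bar z)\bigr)$ for all $\exists_{n+1}$ formulae $\chi$.
\end{enumerate}
The theory $T_0$ is consistent, and it is r.e.\ if $U$ is. By item 2, all subformulae of $\psi$ are absolute under $\preceq_n$ between models of $T_0$. In contrast, instances of $\phi$ can be made true one at a time.

\begin{lemma}\label{l_chain}
For every $m$ there are models $\M_0\preceq_n\dots\preceq_n\M_m$ of $T_0$ and tuples $\bar a_0,\dots,\bar a_{m-1}$ in $M_0$ such that
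\begin{equation}\label{eq_flip}
\M_k\models\neg\phi(\bar a_k)\quad\text{and}\quad\M_{k+1}\models\phi(\bar a_k)
\end{equation}
for all $k<m$.
\end{lemma}

\begin{proof}
The case $m=0$ is trivial. Given a chain for $m$, we add a new step at its beginning.

By item 3, $\neg\phi$ is not equivalent to an $\exists_{n+1}$ formula over the elementary diagram of $\M_0$. Fact \ref{f_pres} gives elementary extensions $\mathcal A,\mathcal B$ of $\M_0$ and a tuple $\bar b$ in $A$ with
\[\mathcal A\preceq_n\mathcal B,\qquad\mathcal A\models\neg\phi(\bar b),\qquad\mathcal B\models\phi(\bar b).\]
Choose an ultrafilter such that $\mathcal B$ embeds elementarily over $M_0$ into the ultrapower $\M_0^*$, and identify $\mathcal B$ with its image. Let $\M_k^*$ be the ultrapower of $\M_k$ by the same ultrafilter. By Łoś's theorem,
\[\mathcal A\preceq_n\M_0^*\preceq_n\dots\preceq_n\M_m^*.\]
This chain and the tuples $\bar b,\bar a_0,\dots,\bar a_{m-1}$ are as required for $m+1$.
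\end{proof}

\begin{proof}[Proof of Theorem \ref{th_dichotomy}]
We write $\bar c(i)=\bar x$ for the conjunction of the equations $c_l(i)=x_l$. We claim that there are an infinite chain $\M_0\preceq_n\M_1\preceq_n\cdots$ of models of $T_0$ and elements $e,\bar c,\bar a_0,\bar a_1,\dots$ of $M_0$ such that, for all $k\in\omega$, \eqref{eq_flip} holds and
\[\M_0\models k<e\wedge\bar c(k)=\bar a_k.\]
These requirements form a first-order theory $\Gamma$, with a unary predicate for each $M_k$ and constants for the listed elements. Lemma \ref{l_chain} and (S1) show that $\Gamma$ is finitely satisfiable, which proves the claim.

Let $\N=\bigcup_k\M_k$. By Fact \ref{f_pres}, $\N\models U$ and $\M_k\preceq_n\N$ for all $k$. By the choice of $n$, the statements $k<e$ and $\bar c(k)=\bar a_k$ remain true in $\N$. In particular, $e$ is a nonstandard number.

Every subformula of $\psi$ is absolute between each $\M_k$ and $\N$. This follows by induction on the subformula. At an existential step, a witness in $\N$ lies in some $\M_l$ with $l\geq k$, and the subformula is absolute between $\M_k$ and $\M_l$. Consequently $\N\models\phi(\bar a_k)$ for all $k$.

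Let $\Std(z)$ be the parameter-free $\Lang$-formula which says that $z$ is a number and
\[\forall\bar d\,\exists w\,\forall i<z\,\forall\bar x\,\Bigl(\bar d(i)=\bar x\wedge\phi(\bar x)\rightarrow\exists y\,\bigl(w(i)=y\wedge\psi(\bar x,y)\bigr)\Bigr).\]
By (S1), every standard number satisfies $\Std$ in $\N$. Suppose that a nonstandard $z$ does. Take $w$ for $\bar d=\bar c$, and choose $k$ with $w\in M_k$. Since $k<z$ and $\N\models\phi(\bar a_k)$, the value $w(k)$ is defined in $\N$ and satisfies $\psi(\bar a_k,\cdot)$ there. Since $\M_k\preceq_n\N$, the value $w(k)$ is already defined in $\M_k$, and it is the same in both models. By the absoluteness of $\psi$ we get $\M_k\models\phi(\bar a_k)$, contradicting \eqref{eq_flip}. Hence $\Std$ defines exactly the standard numbers.

Finally, if $U$ is r.e., then so is $\Gamma$. The Henkin construction gives a model of $\Gamma$ whose elementary diagram is recursive in $0'$. In this model the infinite set $\bigcup_kM_k$ is r.e.\ in $0'$. Enumerating it without repetitions gives a copy of $\N$ with domain $\omega$ and a $\Delta^0_2$ atomic diagram.
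\end{proof}

\subsection{Finite axiomatizations of truth}

We begin with the second part of Theorem \ref{th_main}.

\begin{corollary}\label{c_sat}
Let $U$ be a restricted $\Lang$-sequential theory in a finite language. Assume that $U$ imposes $\Lang$-recursive saturation, or that $\Lang=\Lang_{\PA}$ and $U\vdash\PA$. Then $U$ syntactically defines $\USB(\Lang)$, and hence uniformly imposes $\Lang$-elementarity.
\end{corollary}

\begin{proof}
Otherwise take $\N$ from Theorem \ref{th_dichotomy}. It omits the finitely satisfiable recursive type $\{\Std(z)\}\cup\{k<z:k\in\omega\}$, and it violates induction for $\Std$.
\end{proof}

So the finite theory asked for in \cite[Q7]{lw} does not exist. We turn to sentential truth.

\begin{corollary}\label{c_collapse}
Let $U$ be a restricted r.e.\ $\Lang$-sequential theory in a finite language. The following are equivalent:
\begin{enumerate}
\item $U$ semantically defines $\TB(\Lang)$;
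\item $U$ imposes $\Lang$-elementary equivalence;
\item $U$ syntactically defines $\USB(\Lang)$;
\item $U$ uniformly imposes $\Lang$-elementarity.
\end{enumerate}
The implication $1\Rightarrow3$ also holds for an arbitrary $K$ as above.
\end{corollary}

\begin{proof}
We noted in Section 2 that 3 and 4 are equivalent, and that 3 implies 1 and 2. Suppose that 3 fails, and take the $\Delta^0_2$ model $\N$ from Theorem \ref{th_dichotomy}. Relativization to $\Std$ reduces true arithmetic to $\Th(\N^K)$, so $\Th(\N^K)$ is not arithmetical.

On the other hand, for any formula $T(x,b)$ with a parameter $b\in N$, the set $\{k\in\omega:\N\models T(k,b)\}$ is arithmetical. So 1 fails. If 2 held, then $\Th(\N^K)$ would be the set of $\Lang$-consequences of $U$ together with the $\exists_m$ and $\forall_m$ sentences true in $\N$, for some $m$. This set is arithmetical too.
\end{proof}

In particular, every definition of truth in the sense of \cite{gl} defines $\UTB^-$, which answers Visser's question. Suppose in addition that $U$ proves that some $\Lang$-formula defines a unique element. Then \cite[Sections 3 and 4]{lw} show that preserving $\Lang$-definability, in the sense of that paper, follows from 3 and implies 1. So for such theories all the properties compared in \cite[Q6]{lw} coincide.

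For Enayat's problem we need two standard facts. Let $\Con_m(V)$ express the consistency of $V$ for proofs whose formulae have at most $m$ quantifier alternations. A \emph{cut} is an initial segment of the numbers which contains $0$ and is closed under the operations of $S^1_2$.

\begin{fact}[\cite{pudlak}; see also {\cite[Section 2]{visser}} and \cite{sivs}]\label{f_pudlak}
Let $V$ be a consistent finite sequential theory.
\begin{enumerate}
\item For each $m$ there is a formula which $V$ proves to define a cut satisfying $\Con_m(V)$.
\item $V$ does not interpret $S^1_2+\{\Con_m(V):m\in\omega\}$.
\end{enumerate}
\end{fact}

\begin{theorem}\label{th_enayat}
No consistent finite sequential $\Lang$-theory $V$ interprets $V+\TB(\Lang)$.
\end{theorem}

\begin{proof}
Suppose that it does. By coding tuples, we may take the interpretation to be one-dimensional. If it uses parameters, name them by constants and add the axiom saying that they are admissible. Call the resulting finite sequential theory $U$; if there are no parameters, $U=V$. Let $K$ be the $\Lang$-part of the interpretation. Corollary \ref{c_collapse} gives a formula $S$ which, provably in $U$, satisfies $\USB(\Lang)$ for $K$.

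The rest is the known argument for the uniform biconditionals, for which Visser \cite{visser} obtained the negative answer. Working in $U$, let $I$ be the intersection of all those sets $\{x:S(j,x)\}$ which are cuts in the numbers of $K$. Then $I$ is a definable cut, so it interprets $S^1_2$. Since $K$ interprets $V$, each cut from Fact \ref{f_pudlak}(1), evaluated in $K$, is among the sets intersected. The sentences $\Con_m(V)$ are $\Pi_1$, so they all hold in $I$.

Over $S^1_2$ these sentences imply all the sentences $\Con_m(U)$, because $V$ proves that admissible parameters exist. This contradicts Fact \ref{f_pudlak}(2) for $U$.
\end{proof}

\section{Two counterexamples}

Here $\Lang=\Lang_{\PA}$. We prove the last two assertions of Theorem \ref{th_main}.

\subsection{Uncountable languages}

The next theorem shows that countability is needed in Theorems \ref{th_lw} and \ref{th_countable}, and already in Kossak's theorem.

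\begin{theorem}\label{th_uncountable}
There is a consistent theory $U\supseteq\Th(\mathbb N)$ in a language of size $\aleph_1$, with full induction, which imposes $\Lang_{\PA}$-recursive saturation, and no model of which has a predicate definable with parameters satisfying $\USB(\Lang_{\PA})$. In particular, $U$ does not semantically define $\RSAT(\Lang_{\PA})$.
\end{theorem}

\begin{proof}
The new symbols are unary functions $f_\alpha$ for $\alpha<\omega_1$. Saturation will come from the pigeonhole principle, and undefinability from arithmetical forcing in the style of \cite{feferman}.

\emph{The pigeonhole axioms.} Let $p\in\omega$ index all primitive recursive sequences of arithmetical formulae, and put
\[\rho_k(a,z):=\bigwedge_{p,m<k}\Bigl(\exists x\bigwedge_{i<m}\phi^p_i(x,a)\rightarrow\bigwedge_{i<m}\phi^p_i((z)_p,a)\Bigr).\]
Note that $\rho_{k+1}$ implies $\rho_k$, and that $\mathbb N\models\forall a\,\exists z\,\rho_k(a,z)$. For every $k$ and all distinct $\alpha_0,\dots,\alpha_k$ we take the axiom
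\begin{equation}\label{eq_pigeon}
\forall a\bigvee_{j\le k}\rho_k(a,f_{\alpha_j}(a)).
\end{equation}
Fix an element $a$ of a model of $\PA$ and these axioms. For each $k$, at most $k$ indices $\alpha$ violate $\rho_k(a,f_\alpha(a))$. So some $\alpha<\omega_1$ violates none of them. Then $(f_\alpha(a))_p$ realizes the $p$-th sequence with parameter $a$, whenever that sequence is finitely satisfiable. Hence the arithmetical reduct is recursively saturated.

\emph{Spaces of standard expansions.} Let $I\subseteq\omega_1$ be finite. Call a tuple $(z_\alpha)_{\alpha\in I}$ of natural numbers \emph{admissible at $a$} if, for each $k$, at most $k$ of its entries violate $\rho_k(a,\cdot)$ in $\mathbb N$. Only $k<|I|$ matter, so admissibility is arithmetical.

Let $\Omega_I$ be the space of families $(f_\alpha)_{\alpha\in I}$ of functions on $\omega$ whose values at each $a$ are admissible at $a$. It is a nonempty product of countable discrete spaces, hence Polish. Its members satisfy all the axioms \eqref{eq_pigeon} with indices in $I$. A \emph{condition} $q$ specifies admissible values at all $a$ below some bound, and $[q]$ is the corresponding basic open set.

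If $I\subseteq I'$, then every admissible $I$-tuple extends to an admissible $I'$-tuple: let the new entries satisfy $\rho_{|I'|}(a,\cdot)$. Therefore the restriction map $\Omega_{I'}\to\Omega_I$ is continuous and open. So preimages of meagre sets under it are meagre.

\emph{The diagonal axioms.} Let $\sigma(v,w)$ be a formula of the extended language, and let $I$ be the set of indices occurring in it. Write $q\Vdash\sigma(v,w)$ if $\sigma(v,w)$ holds for comeagre many members of $[q]\subseteq\Omega_I$. For fixed $\sigma$ this relation is arithmetical in $q,v,w$, by induction on formulae with unnested atomic subformulae. The atomic case follows from the arithmeticity of the set of conditions. The relation commutes with $\wedge$ and $\forall$. Finally, $q\Vdash\neg\tau$ iff no condition extending $q$ forces $\tau$.

Choose an arithmetical formula $\eta_\sigma(v)$ such that, for all conditions $q$ and all $w$,
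\[\mathbb N\models\eta_\sigma(\langle q,w\rangle)\iff q\nVdash\sigma(\langle q,w\rangle,w).\]
We take the axiom
\begin{equation}\label{eq_diag}
\neg\exists w\,\forall v\,\bigl(\sigma(v,w)\leftrightarrow\eta_\sigma(v)\bigr).
\end{equation}
It holds on a comeagre subset of $\Omega_I$. Otherwise, for some $w$, the Borel set on which $\forall v\,(\sigma(v,w)\leftrightarrow\eta_\sigma(v))$ holds is comeagre in some $[q]$. For $v=\langle q,w\rangle$ we then have $q\Vdash\sigma(v,w)$ iff $\mathbb N\models\eta_\sigma(v)$, which contradicts the choice of $\eta_\sigma$.

\emph{The theory.} Let $U$ consist of $\Th(\mathbb N)$, full induction, and all the axioms \eqref{eq_pigeon} and \eqref{eq_diag}. A finite part of $U$ mentions a finite set $I'$ of indices. By the previous two paragraphs, it holds in the expansion of $\mathbb N$ by comeagre many members of $\Omega_{I'}$. So $U$ is consistent.

Suppose that $S(j,v,b)$ defines a satisfaction predicate in a model of $U$, with a parameter $b$. Put $\sigma(v,w):=S((w)_0,v,(w)_1)$. Then $w=\langle\qcr{\eta_\sigma},b\rangle$ refutes \eqref{eq_diag}.
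\end{proof}

\subsection{Finite theories}

A syntactic definition of $\RSAT$ provides a formula which provably has solutions, all of them provably nonstandard. This is more than the absence of standard models. We separate the two by Kreisel's construction of a false $\omega$-consistent theory (see \cite{isaacson}).

\begin{theorem}\label{th_finite}
There is a finite theory $U\vdash\PA$ which imposes $\Lang_{\PA}$-recursive saturation but does not syntactically define $\RSAT(\Lang_{\PA})$.
\end{theorem}

\begin{proof}
Let $W$ consist of $\PA^-$, the compositional axioms for an arithmetical truth predicate $T$, and $\Sigma_1$ induction in the language with $T$. The usual universal $\Sigma_1$ formula shows that $W$ is finitely axiomatizable. It proves the uniform biconditionals, and hence $\PA$. Its nonstandard models have recursively saturated arithmetical reducts, by overspill in $j$ applied to $\exists x\,\forall i<j\ T(\qcr{\phi^p_i(\dot x,\dot a)})$.

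Recall that a theory is $\omega$-inconsistent if, for some formula $\varepsilon$ of its language, it proves $\exists x\,\varepsilon(x)$ and refutes $\varepsilon(k)$ for each $k\in\omega$. By the diagonal lemma, take an arithmetical sentence $\gamma$ equivalent to ``$W+\gamma$ is $\omega$-inconsistent''. Put $U=W+\gamma$.

If $\gamma$ were true, then $\mathbb N$ with its truth predicate would satisfy $U$. This would make $U$ $\omega$-consistent and $\gamma$ false. So $\gamma$ is false, and therefore $U$ is $\omega$-consistent. Since $\gamma$ is false, all models of $U$ are nonstandard. Thus $U$ imposes $\Lang_{\PA}$-recursive saturation.

Suppose that $R$ syntactically defines $\RSAT(\Lang_{\PA})$ in $U$. Let $p$ index the sequence of formulae $i<x$. By (NE) and (OP), the formula $\varepsilon(x):=R(p,x,0)$ witnesses that $U$ is $\omega$-inconsistent, a contradiction.
\end{proof}

\section{Summary and open problems}

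The table shows which theories must be definable in an $\Lang$-sequential theory $U$ which imposes $\Lang$-recursive saturation.

\begin{center}
\begin{tabular}{lccc}
\toprule
& $\USB$ and $\RSAT$, & $\USB$, & $\RSAT$,\\
& semantically & syntactically & syntactically\\
\midrule
language of size $\aleph_1$ & no (Thm \ref{th_uncountable}) & no & no\\
countable language & yes (Thm \ref{th_countable}) & no \cite{lw} & no\\
finite language, $U$ r.e. & yes & no \cite{lw} & no\\
finite language, $U$ restricted & yes & yes (Cor.\ \ref{c_sat}) & no\\
$U$ finite & yes & yes & no (Thm \ref{th_finite})\\
\bottomrule
\end{tabular}
\end{center}

Two neighbouring questions are not settled here.

\begin{enumerate}
\item[Q1] Theorem \ref{th_finite} applies whether ``finite'' is read literally or as ``finite over $\PA$''. Corollary \ref{c_sat} covers only the literal reading, since the union of our chain fails to satisfy $\PA$.

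\emph{If $\alpha$ is a single sentence and $\PA+\alpha$ imposes $\Lang_{\PA}$-recursive saturation, must $\PA+\alpha$ syntactically define $\UTB^-$?}

\item[Q2] Visser \cite{visser} extends his conjecture from sequential theories to Vaught theories. Our proof of Theorem \ref{th_enayat} relies on sequentiality through Fact \ref{f_pudlak}.

\emph{Does Theorem \ref{th_enayat} hold for finite Vaught theories?}
\end{enumerate}

\end{document}
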